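\documentclass{amsart}
\usepackage{amssymb,amsmath,times,tikz,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cy}{cy}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\iv}[1]{[\![#1]\!]}

\title[The cyclic flats that give the rank of a set]{The cyclic flats
  that give the rank of a set in a polymatroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The rank of a set in a polymatroid is a minimum taken over the
  lattice of cyclic flats.  Bonin, Chun, and Fife showed that the
  cyclic flats that attain this minimum form a sublattice in which
  every pair is modular.  We show that this sublattice obeys further
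  closure laws, and that these laws determine exactly which pairs of a
  lattice and a sublattice arise, for matroids as well as for
  polymatroids.  A finite lattice arises as the sublattice in every
  finite lattice that contains it if and only if it is modular.  In
  general, the criterion is P-complete, it cannot be replaced by
  finitely many forbidden pairs, and the smallest matroid that yields a
  given pair can be exponentially large.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{polymatroid} on a finite set $E$ is a function
$\rho:2^E\to\mathbb{R}$ such that
\begin{enumerate}
\item $\rho(\emptyset)=0$,
\item $\rho(X)\leq\rho(Y)$ whenever $X\subseteq Y\subseteq E$, and
\item $\rho(X\cup Y)+\rho(X\cap Y)\leq\rho(X)+\rho(Y)$ for all
  $X,Y\subseteq E$.
\end{enumerate}
When equality holds in (3), we call $(X,Y)$ a \emph{modular pair}.
Matroids are the integer-valued polymatroids in which no element has
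rank above $1$.  We write $\mu(X)$ for $\sum_{i\in X}\rho(i)$.  A set
$X$ is a \emph{flat} if adding any new element to it raises its rank,
and it is \emph{cyclic} if $\rho(X)<\rho(X-i)+\rho(i)$ for each
$i\in X$ of positive rank.  Let $\cl(X)$ be the least flat that
contains $X$, and let $\cy(X)$ be the greatest cyclic subset of $X$.

The cyclic flats form a lattice $\cZ_\rho$ under inclusion, and Csirmaz
\cite{csirmaz} showed that
\begin{equation}\label{eq:rank}
  \rho(A)=\min\{\rho(Z)+\mu(A-Z)\,:\,Z\in\cZ_\rho\}
\end{equation}
for all $A\subseteq E$.  Let $\cR_\rho(A)$ be the set of cyclic flats
that attain this minimum.  The main new result of Bonin, Chun, and Fife
\cite[Theorem 5.17]{bcf} is the following.

\begin{thm}\label{thm:bcf}
  For a polymatroid $\rho$ on $E$ and $A\subseteq E$, the set
  $\cR_\rho(A)$ is a sublattice of $\cZ_\rho$ with least element
  $\cl(\cy(A))$ and greatest element $\cy(\cl(A))$.  Any two of its
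  members form a modular pair.
\end{thm}

We strengthen this theorem to one that has a converse.  Let $S$ be a
nonempty subset of a finite lattice $L$.  We say that $\rho$
\emph{realizes} the pair $(L,S)$ if, for some set $A$, an isomorphism
from $L$ onto $\cZ_\rho$ maps $S$ onto $\cR_\rho(A)$.  A construction
of Sims \cite{sims} and of Bonin and de Mier \cite{bdm} realizes
$(L,L)$ for every $L$, so neither $L$ nor $S$ is restricted on its own.
One might therefore expect $(L,S)$ to be realizable whenever $S$ is a
sublattice.  This is false, even for a lattice with nine elements.

In Section \ref{sec:members}, we list all members of $\cR_\rho(A)$ and
extend the last assertion of Theorem \ref{thm:bcf} from pairs to
arbitrary families.

Our main result, Theorem \ref{thm:main}, is in Section \ref{sec:pairs}.
It says that $(L,S)$ is realized by a polymatroid if and only if it is
realized by a matroid, if and only if $S$ is the set of minimizers of a
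submodular function on $L$, if and only if $S$ obeys a closure law that
concerns lists of pairs of elements of $L$.  Lists that consist of one
pair give the sublattice property in Theorem \ref{thm:bcf}; longer
lists give new restrictions.

The minimizers of a submodular function on a lattice form a sublattice
\cite{topkis}.  Seshadhri and Vondr\'ak \cite[Lemma 3.1]{sv} proved the
converse for Boolean lattices, and Elbracht, Kneip, and Teegen
\cite[Section 5]{ekt} showed that each sublattice of a finite
distributive lattice is a sublevel set of a submodular function.  In
Section \ref{sec:modular}, we show that a finite lattice $K$ gives a
realizable pair $(L,K)$ in every finite lattice $L$ that contains it if
and only if $K$ is modular.  We also determine the pairs that
fundamental transversal matroids realize; for these matroids,
distributivity takes the place of modularity.

The criterion in Theorem \ref{thm:main} is a linear program.  In
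Section \ref{sec:linear}, we show that this is unavoidable: every
system of strict linear inequalities with integer coefficients can be
encoded by a pair $(L,S)$.  It follows that realizability is
P-complete and has no finite list of obstructions, and that the
exponential bound on the size of the matroid in Theorem \ref{thm:main}
cannot be made subexponential.

We refer to \cite{oxley} for matroids and to \cite{dp} for lattices.
Sublattices are nonempty.  The least and greatest elements of $L$ are
$\hat0$ and $\hat1$, and those of a sublattice $S$ are $0_S$ and $1_S$.
A function $f:L\to\mathbb{R}$ is \emph{submodular} if
$f(x\vee y)+f(x\wedge y)\leq f(x)+f(y)$ for all $x,y\in L$, and
\emph{modular} if equality always holds.  We let $\iv{P}$ be $1$ if the
statement $P$ is true, and $0$ otherwise.  We use the following facts
from \cite[Lemmas 5.6, 5.13, and 5.14]{bcf}.
\begin{itemize}
\item[(F1)] $\rho(\cl(X))=\rho(X)$.
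\item[(F2)] The set $X-\cy(X)$ consists of the elements $i\in X$ of
  positive rank for which $\rho(X)=\rho(X-i)+\rho(i)$.  Also,
  $\rho(X)=\rho(\cy(X))+\mu(X-\cy(X))$.
\item[(F3)] In $\cZ_\rho$, we have $X\vee Y=\cl(X\cup Y)$ and
  $X\wedge Y=\cy(X\cap Y)$.
\end{itemize}

\section{The cyclic flats that give the rank of a set}\label{sec:members}

The arguments in this section adapt to polymatroids the familiar use of
fundamental circuits, as in the proof of \cite[Theorem 3.2]{bkdm}.  Fix
a polymatroid $\rho$ on $E$ and a set $A\subseteq E$.  Let $C=\cy(A)$
and $I=A-C$.  For $J\subseteq I$, let $F_J=\cl(C\cup J)$.  For
$e\in\cl(A)$, let
$$I_e=\{i\in I\,:\,e\notin\cl(A-i)\}.$$
If $A$ is a basis of a matroid and $e\notin A$, then $I_e\cup e$ is the
fundamental circuit of $e$.

\begin{lemma}\label{lem:FJ}
  For $J,K\subseteq I$, we have $\rho(F_J)=\rho(C)+\mu(J)$,
  $F_J\cap I=J$, and $F_J\cap F_K=F_{J\cap K}$.  Also,
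  $F_J=\{e\in\cl(A)\,:\,I_e\subseteq J\}$.
\end{lemma}

\begin{proof}
  Submodularity and (F2) give
  $$\rho(A)\leq\rho(C\cup J)+\mu(I-J)\leq\rho(C)+\mu(I)=\rho(A),$$
  which proves the first equality.  The second follows since the
  elements of $I$ have positive rank.  Now
  $$\rho(F_J\cap F_K)\leq\rho(F_J)+\rho(F_K)-\rho(F_{J\cup K})
  =\rho(F_{J\cap K}),$$
  and $F_{J\cap K}$ is a flat contained in $F_J\cap F_K$, so these sets
  are equal.  Thus, $F_J$ is the intersection of $\cl(A)$ and the sets
  $F_{I-i}=\cl(A-i)$ with $i\in I-J$, which gives the last assertion.
\end{proof}

\begin{thm}\label{thm:members}
  With the notation above, the following statements hold.
  \begin{enumerate}
  \item The members of $\cR_\rho(A)$ are the flats $F_J$ for which $J$
    is a union, possibly empty, of sets $I_e$ with $e\in\cl(A)-A$.
  \item If $B,B'\in\cR_\rho(A)$, then
    $(B\vee B')\cap A=(B\cup B')\cap A$ and
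    $(B\wedge B')-A=(B\cap B')-A$.
  \item If $X$ is obtained from members of $\cR_\rho(A)$ by unions and
    intersections, then $\rho(X)=\rho(C)+\mu(X\cap I)$.  Thus, any two
    such sets form a modular pair, and each nonempty
    $\mathcal{F}\subseteq\cR_\rho(A)$ satisfies
    $$\rho\Bigl(\bigcup\mathcal{F}\Bigr)=
    \sum_{\emptyset\ne\mathcal{G}\subseteq\mathcal{F}}
    (-1)^{|\mathcal{G}|+1}\rho\Bigl(\bigcap\mathcal{G}\Bigr).$$
  \end{enumerate}
\end{thm}

\begin{proof}
  Take $B\in\cR_\rho(A)$ and let $J=B\cap I$.  Theorem \ref{thm:bcf}
  gives $C\subseteq B$, so $F_J\subseteq B$ and
  $\rho(B)=\rho(A)-\mu(I-J)=\rho(F_J)$.  Thus, $B=F_J$.  Conversely,
  every $F_J$ satisfies $\rho(F_J)+\mu(A-F_J)=\rho(A)$.  So
  $\cR_\rho(A)$ consists of the flats $F_J$ that are cyclic.

  The set $\cy(F_J)$ contains the cyclic set $C$.  It also contains
  each $e\in F_J-A$, by (F2), since $\rho(F_J-e)=\rho(F_J)$.  For
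  $i\in J$, the flat $F_{J-i}$ is contained in $F_J-i$ and has rank
  $\rho(F_J)-\rho(i)$.  Thus, $i\in\cy(F_J)$ if and only if
  $F_J-i\ne F_{J-i}$, that is, $i\in I_e\subseteq J$ for some
  $e\in\cl(A)-i$.  Such an element $e$ is not in $A$.  This proves (1).

  If $B=F_J$ and $B'=F_K$, then $B\vee B'=F_{J\cup K}$ and
  $B\wedge B'=\cy(F_{J\cap K})$.  We just saw that
  $F_{J\cap K}-\cy(F_{J\cap K})\subseteq A$, so (2) follows.

  By Lemma \ref{lem:FJ}, a set $X$ as in (3) is a union of one or more
  flats of the form $F_K$.  With $J=X\cap I$, we therefore have
  $C\cup J\subseteq X\subseteq F_J$, so $\rho(X)=\rho(C)+\mu(J)$.  The
  other assertions follow since $X\mapsto\mu(X\cap I)$ is additive.
\end{proof}

Part (1) gives $|\cR_\rho(A)|\leq 2^{\min(|A|,|E-A|)}$; equality holds
when $A$ is a basis of a direct sum of copies of $U_{1,2}$.  For
matroids, part (3) has a converse.  Jafari and Kaveh
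\cite[Proposition 4.4]{jk} show that if the rank function is modular on
the sets obtained from a family of flats by unions and intersections,
then some basis $A$ contains a basis of each of those flats.  If the
flats are cyclic, then they all lie in $\cR_M(A)$.

\section{Realizable pairs and submodular functions}\label{sec:pairs}

For a polymatroid $\rho$ on $E$ and $A,X\subseteq E$, let
$$s_A(X)=\rho(X)+\mu(A-X)-\rho(A).$$
By Equation (\ref{eq:rank}), this function is nonnegative on
$\cZ_\rho$, and its zeros there are the members of $\cR_\rho(A)$.  The
next lemma isolates the inequality behind the proof of Theorem
\ref{thm:bcf} in \cite{bcf}.

\begin{lemma}\label{lem:slack}
  The function $s_A$ is submodular on $\cZ_\rho$.  If $X,Y\in\cZ_\rho$
  and $s_A(X\vee Y)+s_A(X\wedge Y)=s_A(X)+s_A(Y)$, then $(X,Y)$ is a
  modular pair.
\end{lemma}

\begin{proof}
  For any $T\subseteq E$, (F1) gives $s_A(\cl(T))\leq s_A(T)$.  Since
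  $\mu(A-\cy(T))$ is at most $\mu(A-T)+\mu(T-\cy(T))$, (F2) gives
  $s_A(\cy(T))\leq s_A(T)$.  So, by (F3),
  \begin{align*}
    s_A(X)+s_A(Y)&-s_A(X\vee Y)-s_A(X\wedge Y)\\
    &\geq s_A(X)+s_A(Y)-s_A(X\cup Y)-s_A(X\cap Y)\\
    &=\rho(X)+\rho(Y)-\rho(X\cup Y)-\rho(X\cap Y)\geq 0.\qedhere
  \end{align*}
\end{proof}

To go from submodular functions back to matroids, we use the following
result from \cite{sims} and \cite[Theorem 3.2]{bdm}.

\begin{thm}\label{thm:axioms}
  Let $\cZ$ be a set of subsets of $E$ that is a lattice under
  inclusion.  Assume that $r:\cZ\to\mathbb{Z}$ has these properties:
  \begin{itemize}
  \item[(Z1)] $r$ is $0$ on the least member of $\cZ$,
  \item[(Z2)] $0<r(Y)-r(X)<|Y-X|$ whenever $X\subsetneq Y$, and
  \item[(Z3)] $r(X\vee Y)+r(X\wedge Y)+|(X\cap Y)-(X\wedge Y)|\leq
    r(X)+r(Y)$ for all $X,Y$.
  \end{itemize}
  Then some matroid on $E$ has $\cZ$ as its set of cyclic flats, with
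  the ranks given by $r$.
\end{thm}

Let $L$ be a finite lattice and let $N$ be a positive integer.  Take
pairwise disjoint $N$-element sets $V_x$, for $x\in L-\hat1$, and
$W_x$, for $x\in L-\hat0$.  Let $V$ be the union of the sets $V_x$, and
$W$ that of the sets $W_x$.  For $z\in L$, set
$$Z_z=\bigcup_{x\not\geq z}V_x\ \cup\bigcup_{\hat0<x\leq z}W_x.$$
The case $f=0$ and $N=1$ of the next lemma is essentially the
construction in \cite[Theorem 2.1]{bdm}.

\begin{lemma}\label{lem:construct}
  Let $f:L\to\{0,1,\ldots,N-1\}$ be submodular.  There is a loopless
  matroid $M$ on $V\cup W$ for which $z\mapsto Z_z$ is an isomorphism
  from $L$ onto $\cZ_M$ and
  $$r_M(Z_z)=f(z)-f(\hat0)+|Z_z\cap V|.$$
  This isomorphism maps the set of minimizers of $f$ onto $\cR_M(V)$.
\end{lemma}

\begin{proof}
  We have $Z_y\subseteq Z_z$ if and only if $y\leq z$, so the sets
  $Z_z$ form a lattice isomorphic to $L$.  Define $r(Z_z)$ by the
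  displayed formula.  Since $Z_{\hat0}=\emptyset$, property (Z1) holds.
  If $y<z$, then $Z_z-Z_y$ contains both $V_y$ and $W_z$, and
  $$r(Z_z)-r(Z_y)=f(z)-f(y)+|(Z_z-Z_y)\cap V|.$$
  Since $|f(z)-f(y)|<N$, property (Z2) follows.  For any $y,z\in L$,
  $$Z_{y\vee z}\cap V=(Z_y\cup Z_z)\cap V\qquad\text{and}\qquad
  Z_{y\wedge z}\cap W=Z_y\cap Z_z\cap W.$$
  Thus, $(Z_y\cap Z_z)-Z_{y\wedge z}\subseteq V$, and so
  $$|Z_{y\vee z}\cap V|+|Z_{y\wedge z}\cap V|+
  |(Z_y\cap Z_z)-Z_{y\wedge z}|=|Z_y\cap V|+|Z_z\cap V|.$$
  So (Z3) reduces to the submodularity of $f$, and Theorem
  \ref{thm:axioms} gives $M$.  It has no loops since
  $Z_{\hat0}=\emptyset$.  The last assertion holds since
  $r_M(Z_z)+|V-Z_z|=f(z)-f(\hat0)+|V|$.
\end{proof}

We now formulate the closure law.  Consider a finite list
$(x_1,y_1),\ldots,(x_k,y_k)$ of pairs of elements of $L$, with
repetitions allowed.  Its \emph{inputs} are the $2k$ elements $x_j$ and
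$y_j$, and its \emph{outputs} are the $2k$ elements $x_j\wedge y_j$ and
$x_j\vee y_j$, both counted with multiplicity.  Given $S\subseteq L$,
the list is \emph{renewing} for $S$ if each element of $L-S$ occurs at
least as often among the outputs as among the inputs.  It is
\emph{growing} for $S$ if, in addition, some element of $L-S$ occurs
more often among the outputs.  A nonempty set $S$ is a sublattice if and
only if no list that consists of one pair of elements of $S$ is growing.

\begin{thm}\label{thm:main}
  For a nonempty subset $S$ of a finite lattice $L$, the following
  statements are equivalent:
  \begin{enumerate}
  \item $(L,S)$ is realized by a polymatroid,
  \item $S$ is the set of minimizers of a submodular function on $L$,
  \item no list of pairs is growing for $S$,
  \item $(L,S)$ is realized by a matroid on at most $|L|\,2^{|L|+1}$
    elements.
  \end{enumerate}
\end{thm}

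\begin{proof}
  Clearly (4) implies (1), and (1) implies (2) by Lemma
  \ref{lem:slack}.  Assume (2).  After adding a constant, we have a
  submodular function $f$ that is zero on $S$ and positive on $L-S$.
  For any list, the sum of $f$ over the outputs is at most its sum over
  the inputs.  For a growing list it would be greater, so (3) holds.

  Now assume (3).  If $S=L$, then Lemma \ref{lem:construct} with $f=0$
  and $N=1$ gives (4), so assume that $S\ne L$.  Let $D$ be the matrix
  with columns indexed by $L-S$ and a row for each incomparable pair
  $\{x,y\}$ in $L$.  That row has $1$ in columns $x\wedge y$ and
  $x\vee y$, and $-1$ in columns $x$ and $y$, whichever of these
  columns exist; its other entries are $0$.  A vector
  $\mathbf{f}\in\mathbb{R}^{L-S}$, extended by $0$ on $S$, is
  submodular if and only if $D\mathbf{f}\leq\mathbf{0}$.  Let
  $$P=\{\mathbf{f}\in\mathbb{R}^{L-S}\,:\,D\mathbf{f}\leq\mathbf{0}
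  \text{ and }\mathbf{f}\geq\mathbf{1}\}.$$
  If $P$ were empty, then Farkas's lemma would give a nonnegative
  rational row vector $\lambda$ for which $\lambda D$ is nonnegative
  and nonzero.  We may scale $\lambda$ to be integral.  Listing each
  pair $\{x,y\}$ exactly $\lambda_{\{x,y\}}$ times would then give a
  growing list.  So $P\ne\emptyset$.

  Since $P$ contains no line, it has a vertex $\mathbf{f}$.  This
  vertex solves a nonsingular square system $Q\mathbf{f}=\mathbf{b}$
  that consists of constraints of $P$, taken with equality.  Each row
  of the integer matrix $[Q\,|\,\mathbf{b}]$ has Euclidean length at
  most $2$.  By Cramer's rule and Hadamard's inequality,
  $|\det Q|\,\mathbf{f}$ is an integer vector whose entries lie between
  $1$ and $2^{|L-S|}$.  Extend it by $0$ on $S$ and apply Lemma
  \ref{lem:construct} with $N=2^{|L|}$.  The resulting matroid realizes
  $(L,S)$ and has $2N(|L|-1)$ elements.
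\end{proof}

In terms of a given polymatroid, we get the following strengthening of
Theorem \ref{thm:bcf}.  Applying its first assertion to one pair of
members of $\cR_\rho(A)$ recovers both the sublattice property and the
statement about modular pairs.

\begin{cor}\label{cor:closure}
  Let $\rho$ be a polymatroid on $E$ and let $A\subseteq E$.  If a list
  of pairs of cyclic flats is renewing for $\cR_\rho(A)$, then it is
  not growing, and every pair in it is a modular pair.

  In particular, take $X_0\in\cZ_\rho$ and
  $B_1,\ldots,B_k\in\cR_\rho(A)$.  For $1\leq j\leq k$, let $X_j$ be
  one of $X_{j-1}\wedge B_j$ and $X_{j-1}\vee B_j$, and let $Y_j$ be
  the other.  If $X_k=X_0$, then $Y_1,\ldots,Y_k\in\cR_\rho(A)$.
\end{cor}

\begin{proof}
  For a renewing list, the sum of $s_A$ over the outputs is at least
  its sum over the inputs.  By Lemma \ref{lem:slack}, the reverse
  inequality holds for each pair in the list.  So equality holds for
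  each pair, which makes the pair modular, and the list is not growing.
  For the second assertion, the list of pairs $(X_{j-1},B_j)$ is
  renewing, and it would be growing if some $Y_j$ were not in
  $\cR_\rho(A)$.
\end{proof}

\begin{example}\label{ex:nine}
  In the lattice $L$ in Figure \ref{fig:lattices}(a), the set
  $S=\{\hat0,a,b,c,\hat1\}$ is a sublattice.  The pairs $(x,a)$,
  $(y,c)$, and $(w,b)$ have the outputs $y,u$, and $\hat0,w$, and
  $x,\hat1$, respectively.  This list is growing for $S$, so $(L,S)$ is
  not realizable.  Indeed, whenever $\cZ_\rho$ has a copy of $L$ as a
  sublattice and $\cR_\rho(A)$ contains $a$, $b$, and $c$, it must
  contain $u$, although $u$ is not in the sublattice that they
  generate.
\end{example}

\begin{figure}
  \centering
  \begin{tikzpicture}[inner sep=1.7pt,
    W/.style={circle,draw,fill=white},B/.style={circle,draw,fill=black}]
    \node[B,label=below:$\hat0$] (o) at (0,0) {};
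    \node[W,label=left:$y$] (y) at (-0.7,1) {};
    \node[B,label=left:$a$] (a) at (-1.4,1.8) {};
    \node[W,label=right:$x$] (x) at (0,1.8) {};
    \node[B,label=right:$c$] (c) at (1.1,1.4) {};
    \node[W,label=left:$u$] (u) at (-0.7,2.6) {};
    \node[W,label=right:$w$] (w) at (1.1,2.9) {};
    \node[B,label=left:$b$] (b) at (-0.7,3.4) {};
    \node[B,label=above:$\hat1$] (t) at (0,4.2) {};
    \foreach \p/\q in {o/y,o/c,y/a,y/x,a/u,x/u,x/w,c/w,u/b,b/t,w/t}
      \draw (\p)--(\q);
    \node at (0,-0.9) {(a)};
  \end{tikzpicture}
  \hspace{25pt}
  \begin{tikzpicture}[inner sep=1.7pt,
    W/.style={circle,draw,fill=white},B/.style={circle,draw,fill=black}]
    \node[B,label=below:$\hat0$] (o) at (0,0) {};
    \node[W,label=left:$y$] (y) at (-0.2,1) {};
    \node[B,label=left:$c$] (c) at (1,1) {};
    \node[W,label=right:$p_1$] (p1) at (1.8,1) {};
    \node[W,label=right:$p_3$] (p3) at (3.1,1) {};
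    \node[W,label=left:$p_2$] (p2) at (-2.8,1) {};
    \node[B,label=left:$a$] (a) at (-1,1.8) {};
    \node[W,label=right:$x$] (x) at (0.3,1.8) {};
    \node[W,label=right:$m_1$] (m1) at (1.6,2.1) {};
    \node[B,label=right:$d$] (d) at (-1.6,2.6) {};
    \node[W,label=right:$u$] (u) at (-0.3,2.6) {};
    \node[W,label=left:$m_2$] (m2) at (-1.6,3.4) {};
    \node[B,label=right:$b$] (b) at (0,3.4) {};
    \node[W,label=right:$m_3$] (m3) at (1.8,3.4) {};
    \node[B,label=above:$\hat1$] (t) at (0,4.2) {};
    \foreach \p/\q in {o/y,o/c,o/p1,o/p2,o/p3,y/a,y/x,y/m1,a/d,a/u,x/u,
      x/m3,u/m2,u/b,d/m2,p2/m2,c/m1,p1/m1,m1/m3,p3/m3,m2/t,b/t,m3/t}
      \draw (\p)--(\q);
    \node at (0,-0.9) {(b)};
  \end{tikzpicture}
  \caption{(a) The pair in Example \ref{ex:nine}.  (b) The block $G_+$
    in Section \ref{sec:linear}.  In each case the distinguished
    sublattice is shown in black.}
  \label{fig:lattices}
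\end{figure}

\section{Realizable pairs, modularity, and
  distributivity}\label{sec:modular}

The sublattice in Example \ref{ex:nine} is a pentagon.  The next
theorem shows that every sublattice that fails to be realizable
contains one.  For a lattice $K$, let $\Delta_K$ be the diagonal
$\{(x,x):x\in K\}$, which is a sublattice of $K\times K$ isomorphic to
$K$.  Hirai \cite[Theorem 3.6]{hirai} showed that the distance function
of a modular lattice $K$ is submodular on $K\times K$; with Theorem
\ref{thm:main}, this gives another proof that (1) implies (3) below.

\begin{thm}\label{thm:modular}
  For a finite lattice $K$, the following statements are equivalent:
  \begin{enumerate}
  \item $K$ is modular,
  \item $(L,K)$ is realizable for every finite lattice $L$ that has $K$
    as a sublattice,
  \item $(K\times K,\Delta_K)$ is realizable.
  \end{enumerate}
  When they hold, the pair in \emph{(2)} is realized by a matroid on
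  $O(|L|^2)$ elements.
\end{thm}

\begin{proof}
  Assume (1), and let $K$ be a sublattice of $L$.  The sublattice
  $K'=K\cup\{\hat0,\hat1\}$ is also modular, so its height function $h$
  is strictly increasing and modular on $K'$.  For $z\in L$, let $z^+$
  be the least element of $K'$ that is at least $z$, and let $z^-$ be
  the greatest element of $K'$ that is at most $z$.  Since
  $(x\vee y)^+\leq x^+\vee y^+$ and $(x\wedge y)^+\leq x^+\wedge y^+$,
  the function $z\mapsto h(z^+)$ is submodular on $L$.  Dually, so is
  $z\mapsto-h(z^-)$.  For any $t\in L$, the functions
  $\iv{z\not\leq t}$ and $\iv{z\not\geq t}$ of $z$ are submodular.
  Thus,
  $$f(z)=h(z^+)-h(z^-)+\iv{z\not\leq 1_K}+\iv{z\not\geq 0_K}$$
  is submodular.  Its values are integers between $0$ and $|L|+1$, and
  its set of zeros is $K$.  Lemma \ref{lem:construct}, with $N=|L|+2$,
  gives (2) and the bound.

  Clearly (2) implies (3).  If $K$ is not modular, then it has elements
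  $a<b$ and $c$ with $a\wedge c=b\wedge c=o$ and $a\vee c=b\vee c=t$,
  say.  Consider the following list in $K\times K$.
  $$\begin{array}{c|c|c}
    \text{pair} & \text{meet} & \text{join}\\ \hline
    (b,o),\ (a,a) & (a,o) & (b,a)\\
    (a,o),\ (c,c) & (o,o) & (t,c)\\
    (t,c),\ (b,b) & (b,o) & (t,t)
  \end{array}$$
  The inputs that are not in $\Delta_K$ all reappear as outputs, and
  $(b,a)$ is an additional output.  So the list is growing for
  $\Delta_K$, and (3) fails by Theorem \ref{thm:main}.
\end{proof}

Every nonmodular variety of lattices contains the pentagon and its
square, so we get the next corollary.

\begin{cor}
  A variety of lattices is modular if and only if $(L,S)$ is realizable
  for every finite lattice $L$ in the variety and every sublattice $S$
  of $L$.
\end{cor}

A matroid is \emph{fundamental transversal} if and only if it has a
basis $B$ that contains a basis of each cyclic flat (see
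\cite[Section 2]{bkdm}), that is, $\cR_M(B)=\cZ_M$.  Let $M_L$ be the
matroid that Lemma \ref{lem:construct} gives when $f=0$ and $N=1$.  Its
basis $V$ shows that it is fundamental transversal.  For these
matroids, realizability has a purely order-theoretic description.  A
\emph{split} of a finite lattice $S$ is a pair $(t,u)$ of its elements
such that each $s\in S$ satisfies exactly one of $s\geq t$ and
$s\leq u$.  In a split, each entry determines the other, and we have
$t\not\leq u$, so $t\ne 0_S$ and $u\ne 1_S$.

\begin{thm}\label{thm:fundamental}
  For a sublattice $S$ of a finite lattice $L$, the following
  statements are equivalent:
  \begin{enumerate}
  \item $(L,S)$ is realized by a polymatroid $\rho$ that has
    $\cR_\rho(A_0)=\cZ_\rho$ for some set $A_0$,
  \item $S$ contains every $z\in L$ with $0_S\leq z\leq 1_S$ such that,
    for each split $(t,u)$ of $S$, either $z\geq t$ or $z\leq u$,
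  \item $\{Z_z:z\in S\}=\cR_{M_L}(A)$ for some set $A$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Taking $A_0=V$ shows that (3) implies (1).  Assume (1), and identify
  $L$ with $\cZ_\rho$ and $S$ with $\cR_\rho(A)$.  For $Z\in L$, let
  $\chi_i(Z)=\iv{i\in Z}$ if $i\in A_0-A$, and let
  $\chi_i(Z)=\iv{i\notin Z}$ if $i\in A-A_0$.  Since $s_{A_0}$ is zero
  on $L$, there is a constant $\gamma$ with
  $$s_A(Z)=s_A(Z)-s_{A_0}(Z)=\gamma+\sum_i\rho(i)\chi_i(Z),$$
  where the sum is over the elements of positive rank in the symmetric
  difference of $A$ and $A_0$.  Apply part (2) of Theorem
  \ref{thm:members} to $A_0$.  It shows that each $\chi_i$ is either
  non-decreasing with $\chi_i(X\vee Y)=\max(\chi_i(X),\chi_i(Y))$, or
  non-increasing with $\chi_i(X\wedge Y)=\max(\chi_i(X),\chi_i(Y))$.
  In both cases, $\chi_i$ is submodular on $L$.  Since $s_A$ is
  constant on $S$, each $\chi_i$ in the sum is therefore modular on
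  $S$.  So its two level sets in $S$ are closed under meets and joins.
  One is an up-set and the other is a down-set, so either $\chi_i$ is
  constant on $S$, or these level sets are $\{s:s\geq t\}$ and
  $\{s:s\leq u\}$ for a split $(t,u)$.

  Take $z$ as in (2).  Let $z^-$ be the greatest element of $S$ that is
  at most $z$, and $z^+$ the least that is at least $z$.  For each
  split $(t,u)$, either $t\leq z^-$ or $z^+\leq u$.  Thus,
  $\chi_i(z^-)=\chi_i(z^+)$ for each $\chi_i$ in the sum, and by
  monotonicity this common value is $\chi_i(z)$.  So
  $s_A(z)=s_A(z^-)=0$, which proves (2).

  Now assume (2).  Form $A$ from $V$ as follows.  For each split
  $(t,u)$ of $S$, remove $V_u$ and add $W_t$.  Also, remove $V_{1_S}$
  if $1_S\ne\hat1$, and add $W_{0_S}$ if $0_S\ne\hat0$.  These
  singleton sets are all distinct.  Since $r(Z_z)=|Z_z\cap V|$, the
  function $r(Z_z)+|A-Z_z|$ of $z$ differs by a constant from
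  $$\iv{z\not\geq 0_S}+\iv{z\not\leq 1_S}+
  \sum_{(t,u)}\bigl(\iv{z\not\geq t}+\iv{z\not\leq u}-1\bigr),$$
  where the sum is over the splits.  Each term is nonnegative since
  $t\not\leq u$.  All terms vanish when $z\in S$ and, by (2), only
  then.  So (3) holds.
\end{proof}

Thus, the single matroid $M_L$ realizes every pair $(L,S)$ that any
fundamental transversal matroid realizes.  The next result is the
counterpart of Theorem \ref{thm:modular}.

\begin{cor}\label{cor:distributive}
  A finite lattice $K$ is distributive if and only if, for every finite
  lattice $L$ that has $K$ as a sublattice, some fundamental
  transversal matroid realizes $(L,K)$.  In particular, if $L$ is
  distributive, then the sets $\cR_{M_L}(A)$ are exactly the
  sublattices of $\cZ_{M_L}$.
\end{cor}

\begin{proof}
  Let $K$ be distributive, and take $z\in L-K$ with
  $0_K\leq z\leq 1_K$.  Define $z^-,z^+\in K$ as in the last proof.
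  Since $z^-<z^+$, some join-irreducible $t$ of $K$ has $t\leq z^+$ and
  $t\not\leq z^-$.  By distributivity, the join $u$ of the elements
  $s\in K$ with $s\not\geq t$ also has $u\not\geq t$, so $(t,u)$ is a
  split.  Neither $z\geq t$ nor $z\leq u$ holds, so Theorem
  \ref{thm:fundamental} applies.

  Each split $(t,u)$ of any finite lattice $K$ gives a homomorphism
  $s\mapsto\iv{s\geq t}$ onto the two-element lattice.  If $K$ is not
  distributive, then these maps do not embed it in a Boolean lattice,
  so two distinct elements $p$ and $q$ lie on the same side of every
  split.  The element $z=(p,q)$ shows that statement (2) of Theorem
  \ref{thm:fundamental} fails for $(K\times K,\Delta_K)$.
\end{proof}

\section{Realizable pairs and linear systems}\label{sec:linear}

An \emph{addition system} is a finite set of equations of the form
$\xi_h+\xi_i=\xi_j$, where the indices need not be distinct.  We will
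encode each such system by a pair $(L,S)$, which we assemble from
copies of three small lattices.

A \emph{block} consists of a finite lattice $G$, a sublattice $G^0$
that contains $\hat0$ and $\hat1$, and some atoms of $G$, called
\emph{ports}, such that no element of $G^0-\hat1$ is greater than or
equal to a port.  A function $f$ on $G$ is \emph{admissible} if it is
nonnegative, submodular, and zero on $G^0$, and $f(g)\geq f(p)$
whenever $p$ is a port and $p\leq g<\hat1$.

The blocks $G_\triangle$ and $G_=$ both have six elements: $\hat0$,
three atoms $p_1,p_2,p_3$, their common cover $m$, and $\hat1$, which
covers $m$.  In $G_\triangle$, all three atoms are ports and
$G^0=\{\hat0,\hat1\}$.  In $G_=$, the ports are $p_1$ and $p_2$, and
$G^0=\{\hat0,p_3,\hat1\}$.

The block $G_+$, shown in Figure \ref{fig:lattices}(b), has ports
$p_1,p_2,p_3$, and $G^0=\{\hat0,a,b,c,d,\hat1\}$.  Its cover relations
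are
\begin{gather*}
  \hat0\lessdot y,c,p_1,p_2,p_3;\qquad y\lessdot x,a,m_1;\qquad
  x\lessdot u,m_3;\qquad a\lessdot u,d;\qquad u\lessdot b,m_2;\\
  c,p_1\lessdot m_1;\qquad d,p_2\lessdot m_2;\qquad
  m_1,p_3\lessdot m_3;\qquad b,m_2,m_3\lessdot\hat1.
\end{gather*}
To see that it is a lattice, note that each element that is not an atom
or $\hat0$ is above $y$.  Among these elements,
$$b\wedge m_2=u,\qquad u\wedge d=b\wedge d=a,\qquad
u\wedge m_3=b\wedge m_3=m_2\wedge m_3=x,$$
and every other incomparable pair has meet $y$.

\begin{lemma}\label{lem:blocks}
  Assign a nonnegative number $\alpha_i$ to each port $p_i$ of one of
  these blocks.  The assignment extends to an admissible function if
  and only if
  \begin{enumerate}
  \item for $G_\triangle$, each $\alpha_i$ is at most the sum of the
    other two,
  \item for $G_=$, we have $\alpha_1=\alpha_2$,
  \item for $G_+$, we have $\alpha_1+\alpha_2\leq\alpha_3$.
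  \end{enumerate}
  If, in addition, each $\alpha_i$ is positive, then some admissible
  extension is positive on $G-G^0$.
\end{lemma}

\begin{proof}
  For $G_\triangle$, admissibility says that
  $\max_i\alpha_i\leq f(m)\leq\alpha_i+\alpha_j$ for all $i\ne j$.
  This gives (1), with $f(m)=\max_i\alpha_i$.  Statement (2) is the
  case $\alpha_3=0$.

  Let $f$ be admissible on $G_+$.  Submodularity for the pairs
  $(p_3,c)$, $(m_3,b)$, $(x,d)$, and $(y,c)$, followed by the condition
  on ports, gives
  $$\alpha_3\geq f(m_3)\geq f(x)\geq f(y)+f(m_2)\geq f(m_1)+f(m_2)
  \geq\alpha_1+\alpha_2.$$
  For the converse, let
  $$P_3=\{x,m_3,p_3\},\qquad P_1=P_3\cup\{y,m_1,p_1\},\qquad
  P_2=P_3\cup\{u,m_2,p_2\}.$$
  Each $P_i$ is convex, that is, it contains all elements between any
  two of its members.  The complements of $P_1$, $P_2$, and $P_3$ are,
  respectively,
  \begin{gather*}
    \{\hat0,c,p_2,a,u,b,d,m_2,\hat1\},\qquad
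    \{\hat0,y,c,p_1,m_1,a,b,d,\hat1\},\\
    \{\hat0,y,c,p_1,m_1,p_2,a,u,b,d,m_2,\hat1\},
  \end{gather*}
  and each is a sublattice.  The indicator function of such a set $P_i$
  is submodular: if neither $g$ nor $g'$ is in $P_i$, then neither
  $g\wedge g'$ nor $g\vee g'$ is; if exactly one of $g$ and $g'$ is in
  $P_i$, then, by convexity, at most one of $g\wedge g'$ and
  $g\vee g'$ is.  Thus, when $\alpha_1+\alpha_2\leq\alpha_3$, the
  function
  $$f(g)=\alpha_1\iv{g\in P_1}+\alpha_2\iv{g\in P_2}+
  (\alpha_3-\alpha_1-\alpha_2)\iv{g\in P_3}$$
  is submodular.  It is $\alpha_1$ on $\{y,m_1,p_1\}$, $\alpha_2$ on
  $\{u,m_2,p_2\}$, $\alpha_3$ on $P_3$, and $0$ on $G^0$, so it is
  admissible.  The last assertion holds for each of the extensions that
  we have given.
\end{proof}

\begin{thm}\label{thm:universal}
  For an addition system with $n$ variables and $k$ equations, there
  are a lattice $L$ with $2+2n+35k$ elements, a sublattice $S$, and
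  elements $q_1,\ldots,q_n\in L-S$ with the following properties.
  \begin{enumerate}
  \item The nonnegative solutions of the system are exactly the vectors
    $(f(q_1),\ldots,f(q_n))$, where $f$ is a nonnegative submodular
    function on $L$ that is zero on $S$.
  \item The pair $(L,S)$ is realizable if and only if the system has a
    solution in which every variable is positive.
  \end{enumerate}
\end{thm}

\begin{proof}
  Start with ports $q_1,\ldots,q_n$.  For each equation
  $\xi_h+\xi_i=\xi_j$, take a new copy of $G_\triangle$ and a new copy
  of $G_+$.  In each of the two, link the ports $p_1$, $p_2$, and $p_3$
  to $q_h$, $q_i$, and $q_j$, respectively, where to \emph{link} two
  ports is to add a new copy of $G_=$ that has them as its ports.
  Finally, for every port $p$, add a chain $\hat0<p<s_p<\hat1$, where
  $s_p$ is new.  Call these blocks and chains the \emph{pieces}.  Let
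  $L$ be their union, with all least elements identified and all
  greatest elements identified.  Let $S$ consist of the elements $s_p$
  and the sets $G^0$ of all blocks.  Each variable contributes two
  elements to $L$.  Each equation contributes six ports, six elements
  $s_p$, twelve elements in links, one in $G_\triangle$, and ten in
  $G_+$, for a total of $35$.

  Call the elements of $L-\{\hat0,\hat1\}$ \emph{proper}.  Two pieces
  share at most one proper element.  A proper element that is in two
  pieces is a port, and so is an atom of each.  It follows that the
  union of the orders of the pieces is a partial order on $L$ that
  induces the given order on each piece.  Let $g$ and $g'$ be distinct
  proper elements.  A proper common upper bound of $g$ and $g'$ is not
  a port, so it is in just one piece, which contains $g$ and $g'$.
  Also, any piece that contains $g$ contains all elements below $g$.
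  So there are two cases.
  \begin{itemize}
  \item[(i)] If $g$ and $g'$ are in a common piece, then their meet and
    join in that piece are their meet and join in $L$.
  \item[(ii)] Otherwise, $g\vee g'=\hat1$, and $g\wedge g'$ is either
    $\hat0$ or a port that is shared by a piece containing $g$ and a
    piece containing $g'$.
  \end{itemize}
  Thus, $L$ is a lattice.  Since $s_p$ is the only proper element of
  $S$ above a port $p$, the set $S$ is a sublattice.

  Let $f$ be nonnegative on $L$ and zero on $S$.  We claim that $f$ is
  submodular if and only if it is admissible on every block.  If $p$ is
  a port of a block and $p<g<\hat1$ in that block, then
  $g\wedge s_p=p$ and $g\vee s_p=\hat1$, so submodularity gives
  $f(g)\geq f(p)$.  With (i), this proves one implication.  For the
  other, we need only treat the pairs in case (ii) whose meet is a port
  $p$.  One member of such a pair is not $s_p$, so it lies above $p$ in
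  a block, and its value is at least $f(p)$.  This proves the claim.

  By the claim and Lemma \ref{lem:blocks}, nonnegative values on the
  ports extend to such a submodular function if and only if linked
  ports have equal values and, for each equation $\xi_h+\xi_i=\xi_j$,
  the numbers $f(q_h),f(q_i),f(q_j)$ satisfy the triangle inequalities
  as well as $f(q_h)+f(q_i)\leq f(q_j)$.  These inequalities together
  are equivalent to $f(q_h)+f(q_i)=f(q_j)$, so (1) holds.  By the last
  assertion of Lemma \ref{lem:blocks}, a positive solution extends to a
  function whose set of zeros is exactly $S$.  Conversely, any such
  function gives a positive solution.  So (2) follows from Theorem
  \ref{thm:main}.
\end{proof}

To conclude, we give three ways in which Theorem \ref{thm:main} cannot
be improved.  By statement (2) of that theorem, if $(L,S)$ is
realizable and a sublattice $L'$ of $L$ meets $S$, then
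$(L',S\cap L')$ is realizable.  So the realizable pairs are described
by a list of forbidden pairs.  The first corollary shows that no such
list is finite.

\begin{cor}\label{cor:nofinite}
  For each positive integer $k$, there is a finite lattice $L$ with a
  sublattice $S$ such that $(L,S)$ is not realizable, but
  $(L',S\cap L')$ is realizable for every sublattice $L'$ that meets
  $S$ and is generated by at most $k$ elements.
\end{cor}

\begin{proof}
  Apply Theorem \ref{thm:universal} to the $k+1$ equations
  $\xi_i+\eta=\xi_{i+1}$, with indices taken modulo $k+1$.  Adding the
  equations gives $\eta=0$, so $(L,S)$ is not realizable.  For some
  equation, none of the $35$ elements that it contributes is among the
  generators of $L'$.  Deleting these $35$ elements leaves the pair
  that is built from the other $k$ equations, and, by (i) and (ii)
  above, its lattice is a sublattice of $L$.  That sublattice contains
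  $L'$.  The other $k$ equations have a positive solution, so
  $(L',S\cap L')$ is realizable.
\end{proof}

\begin{cor}\label{cor:size}
  For each positive integer $k$, there is a realizable pair $(L,S)$
  with $|L|=37k+4$ such that every matroid that realizes it has at
  least $2^k$ elements.  Thus, in the worst case, the smallest matroid
  that realizes a pair $(L,S)$ has $2^{\Theta(|L|)}$ elements.
\end{cor}

\begin{proof}
  Use the equations $\xi_i+\xi_i=\xi_{i+1}$ for $1\leq i\leq k$, which
  have a positive solution.  Let a matroid on $E$ realize $(L,S)$ using
  the set $A$, and view $s_A$ as a function on $L$.  It is
  integer-valued and $q_1\notin S$, so $s_A(q_1)\geq 1$.  Lemma
  \ref{lem:slack} and Theorem \ref{thm:universal} give
  $s_A(q_{k+1})\geq 2^k$.  Also,
  $s_A(Z)\leq|Z|+|A-Z|\leq|E|$ for every cyclic flat $Z$.  The upper
  bound is statement (4) of Theorem \ref{thm:main}.
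\end{proof}

\begin{cor}\label{cor:pcomplete}
  Deciding whether a pair $(L,S)$, given by the order relation of $L$
  and the subset $S$, is realizable is P-complete under
  logarithmic-space reductions.
\end{cor}

\begin{proof}
  The problem is in P since it asks whether the polyhedron $P$ in the
  proof of Theorem \ref{thm:main} is nonempty.  Deciding whether a
  system $H\mathbf{x}\leq\mathbf{b}$ with integer data has a solution
  is P-complete \cite{dlr,ghr}.  For a suitable integer $\ell$ that is
  polynomial in the input size, this system has a solution if and only
  if $H\mathbf{x}<\mathbf{b}+2^{-\ell}\mathbf{1}$ does
  \cite[Section 8.7]{ps}.  So it suffices to encode strict systems
  $H\mathbf{x}<\mathbf{b}$ with integer data.

  Such a system has a solution if and only if
  $H(\mathbf{x}'-\mathbf{x}'')+\mathbf{s}=t\,\mathbf{b}$ has a solution
  in which $t$ and all entries of $\mathbf{x}'$, $\mathbf{x}''$, and
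  $\mathbf{s}$ are positive.  In each equation, move the terms with
  negative coefficients to the other side, expand all coefficients in
  binary, and add $t+t$ to both sides.  Each side is now a sum of at
  least two terms of the form $2^j\xi$.  Introduce a variable for each
  multiple $2^j\xi$, defined by repeated doubling, and one for each
  partial sum, using the same variable for the totals of the two sides.
  This gives an addition system that has a positive solution if and
  only if $H\mathbf{x}<\mathbf{b}$ has a solution.  Both this system
  and the pair that Theorem \ref{thm:universal} builds from it can be
  produced in logarithmic space.
\end{proof}

Theorem \ref{thm:main} classifies pairs up to isomorphism.  It does not
decide which subsets of $\cZ_\rho$ have the form $\cR_\rho(A)$ when
$\rho$ itself is prescribed.  For polymatroids, that question includes
the subset-sum problem: if $\rho(X)=\min(T,\sum_{i\in X}w_i)$, where
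$0<w_i<T<\sum_{j\in E}w_j$ for all $i$, then
$\cZ_\rho=\{\emptyset,E\}$, and $\cR_\rho(A)=\cZ_\rho$ if and only if
$\sum_{i\in A}w_i=T$.  Theorem \ref{thm:fundamental} answers the
question for the matroids $M_L$; we leave it open for arbitrary
matroids.

\end{document}
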